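# Degenerate parabolic SPDEs with a merely measurable diffusion matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness, path continuity and $L^1$-contraction for quasilinear degenerate parabolic–hyperbolic SPDEs with space-dependent multiplicative noise, when the diffusion matrix is only measurable and locally bounded. This removes the assumption of Debussche–Hofmanová–Vovelle and Gess–Hofmanová that its square root is Hölder continuous with exponent above $1/2$. For Hölder coefficients we also lower the spatial regularity required of the noise. The proof replaces convolution in the kinetic variable by a nonlinear projection.

## 1. Introduction

Let $\mathbb T=\mathbb R^N/\mathbb Z^N$. Let $W=(W_k)_{k\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. We study
$$
du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(u)\nabla u)\,dt+g(x,u)\cdot dW\quad\text{on }(0,T)\times\mathbb T,\qquad u(0)=u_0. \tag{1}
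$$
Here $A(\xi)$ is symmetric and positive semidefinite, and $g:\mathbb T\times\mathbb R\to\ell^2$. We write $b=B'$ and $\sigma=A^{1/2}$.

### Known results

For $g=0$, Chen and Perthame [CP] proved well-posedness in $L^1$ for $b,\sigma\in L^\infty_{\rm loc}$. With noise, the best results I know require much more.

* **Debussche, Hofmanová and Vovelle** [DHV, Theorem 2.7] obtain a unique kinetic solution, continuous paths in every $L^p$, and $L^1$-contraction. They assume that $u_0\in L^p(\Omega\times\mathbb T)$ for all $p<\infty$, that $B\in C^2$ has derivatives of polynomial growth, and that $\sigma$ is bounded and $\gamma$-Hölder with $\gamma>1/2$. The noise has linear growth, is Lipschitz in $x$, and is Hölder in $u$ with exponent above $1/2$.
* **Gess and Hofmanová** [GH] allow $u_0\in L^1$ and remove the growth conditions on $A\in C^1$ and $B\in C^2$, for Lipschitz $g$. They keep $\gamma>1/2$, and their existence result needs a nondegeneracy condition on $(b,A)$. Chen and Pang [ChP] treat $x$-dependent fluxes, also with $\gamma>1/2$.
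* **Dareiotis, Gerencsér and Gess** [DGG] treat $B=0$ and isotropic diffusions modelled on $\Delta(|u|^{q-1}u)$, $q>1$, with $\sigma$ differentiable away from the origin. Their noise is Hölder in $u$ with exponent above $1/2$ and $\kappa$-Hölder in $x$ with $\kappa>1/\min(q,2)$. They reach the exponent $1/2$ in $u$ when $g$ does not depend on $x$.

The $H^{-1}$ method [BDR] allows rough isotropic diffusions when $B=0$. For degenerate equations, however, it essentially requires $g$ to be affine in $u$; see [DGG, §1.1].

### The new result

We assume throughout that, for some $\kappa\in(0,1]$ and every $R$,
$$
|g(x,\xi)|\le L(1+|\xi|),\qquad |g(x,\xi)-g(y,\zeta)|^2\le C_R\big(|x-y|^{2\kappa}+|\xi-\zeta|\big), \tag{2}
$$
the second bound being required for $|\xi|,|\zeta|\le R$. We also assume one of the following.

**(H1)** $\kappa=1$, $\ \sigma\in L^\infty_{\rm loc}$ and $b\in L^2_{\rm loc}$.

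**(H2)** $\sigma$ and $b$ are locally Hölder with exponents $\gamma,\beta\in(0,1]$ respectively, and
$$\kappa>\frac1{1+2\gamma},\qquad \kappa>\frac1{2+2\beta}.$$
The first inequality is not needed if $\sigma$ is constant.

**Theorem 1.** *For every $\mathcal F_0$-measurable $u_0\in L^1(\Omega\times\mathbb T)$, equation (1) has a unique kinetic solution. Its paths lie in $C([0,T];L^1(\mathbb T))$ almost surely. Any two solutions satisfy*
$$\mathbb E\|(u_1(t)-u_2(t))^+\|_{L^1}\le\mathbb E\|(u_1(0)-u_2(0))^+\|_{L^1},\qquad t\in[0,T].$$
*If $u_0\in L^p(\Omega\times\mathbb T)$ with $2\le p<\infty$, then $u$ and its kinetic measure $m$ satisfy*
$$\mathbb E\sup_t\|u(t)\|_{L^p}^p+\mathbb E\int|\xi|^{p-2}dm\le C(p,L,T)\big(1+\mathbb E\|u_0\|^p_{L^p}\big), \tag{3}$$
*and the paths are continuous in $L^{p'}$ for every $1\le p'<p$.*

Case (H1) contains the well-posedness theorems of [DHV] and [GH]. It requires **no continuity, growth or nondegeneracy of $A$ and $b$**, so it covers all the coefficients of the deterministic theory [CP]. It includes anisotropic Stefan-type problems with convection. It also reaches the exponent $1/2$ in $u$ for $x$-dependent noise.

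Case (H2) improves the condition of [DGG] to $\kappa>1/\min(q,3)$. For conservation laws with $C^2$ flux it requires only $\kappa>1/4$. I do not claim that these exponents are sharp. Locally unbounded $A$ (fast diffusion) is not covered.

We also prove the reduction theorem for generalized kinetic solutions (Theorem 2). It was known for first-order equations [DV]. The introduction of [DHV] explains that its extension was obstructed by the lack of a weakly stable form of the chain rule.

### The idea

Doubling variables at scale $\varepsilon$ in $x$ and $\delta$ in the kinetic variable $\xi$ produces the errors $\varepsilon^{2\kappa}/\delta$ and $\delta^{2\gamma}/\varepsilon^2$. For $\kappa=1$ these force $\gamma>1/2$.

The first bound only needs the local distribution of $u$ to have density at most $1/\delta$. We enforce this by an $L^2$-projection, which changes the kinetic function only on a set of $\xi$ of measure at most $\delta$. The diffusion error vanishes off that set, so it becomes $\delta^{1+2\gamma}/\varepsilon^2$. For Lipschitz noise this suffices for every continuous $\sigma$. For measurable $\sigma$ we prove in addition that the occupation measure of $u$ is absolutely continuous where $g\neq0$.

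The functional $\int f(1-f)$ used below comes from [P, CP]. The projection is classical isotonic regression [BBBB]. The averaging over scales in Lemma 5 is in the spirit of [YW], and condition (d) below is a dual formulation of the kind used in [BB].

## 2. Generalized solutions

**Definition.** A *generalized solution* with datum $f^{\rm in}$ is a pair $(f,m)$ with the following properties.

(a) The function $f(\omega,t,x,\xi)\in[0,1]$ is predictable and nonincreasing in $\xi$, and $\chi:=f-\mathbf 1_{\xi<0}$ is integrable in all variables. The datum is $\mathcal F_0$-measurable and has the same properties, without the variable $t$. We write $\nu_{t,x}=-\partial_\xi f$, a probability measure on $\mathbb R$.

(b) $m$ is an adapted nonnegative random measure on $[0,T)\times\mathbb T\times\mathbb R$, with $\mathbb E\,m(|\xi|\le R)=o(R)$ as $R\to\infty$.

(c) Against each test function in $C_c^\infty([0,T)\times\mathbb T\times\mathbb R)$, almost surely,
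$$df+(b\cdot\nabla f-A:\nabla^2f)\,dt=g\nu\cdot dW+\partial_\xi\big(m-\tfrac12|g|^2\nu\,dt\big),\qquad f|_{t=0}=f^{\rm in}.$$

(d) For every $e\in\mathbb R^N$, almost surely, as distributions,
$$m-2e\cdot\sigma(\xi)\nabla f+|e|^2\nu\ge0.$$

Here $\nabla=\nabla_x$. We call $u$ a *kinetic solution* if this holds with $f=\mathbf 1_{u>\xi}$ and $f^{\rm in}=\mathbf 1_{u_0>\xi}$.

This is the usual notion. Applying (d) to $\pm e$ shows that $\sigma\nabla f$ is a measure, and letting $|e|\to\infty$ shows that it has the form $P\nu$. Optimizing over $e$ gives $m\ge|P|^2\nu$. Conversely, these two facts imply (d). For $f=\mathbf 1_{u>\xi}$ they are exactly the chain rule $\operatorname{div}\int_0^u\varphi\sigma=\varphi(u)P$ and the lower bound on $m$ required in [DHV, GH].

Condition (b) follows from the decay at infinity assumed in those papers: test the equation with a cutoff of $\xi$ to bound $\mathbb E\,m$ on bounded sets. So their solutions belong to our class.

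Conditions (c) and (d) are linear in $(f,m)$. In particular, generalized solutions form a convex set.

By (c), for $\varphi\in C_c^\infty(\mathbb T\times\mathbb R)$ and almost every $(\omega,t)$,
$$
\begin{aligned}
\langle f_t-f^{\rm in},\varphi\rangle={}&\int_0^t\Big(\langle f,b\cdot\nabla\varphi+A:\nabla^2\varphi\rangle+\tfrac12\langle|g|^2\nu,\partial_\xi\varphi\rangle\Big)ds\\
&+\int_0^t\langle g\nu,\varphi\rangle\cdot dW-\int_{[0,t]}\partial_\xi\varphi\,dm .
\end{aligned} \tag{4}
$$
The right side is càdlàg and $0\le f\le1$. Using a countable dense family of test functions, we choose an adapted version of $f$ that is weak-$*$ càdlàg in $L^\infty$ and satisfies (4) for all $t$. We set $f_{0-}=f^{\rm in}$. Define
$$Q(f)=\int_{\mathbb T}\int_{\mathbb R}f(1-f)\,d\xi\,dx.$$

**Theorem 2.** *Every generalized solution satisfies $\mathbb EQ(f_t)\le\mathbb EQ(f^{\rm in})$ for all $t$. If $f^{\rm in}=\mathbf 1_{u_0>\xi}$, then almost surely $f_t=\mathbf 1_{u(t)>\xi}$ for all $t$, where $u\in C([0,T];L^1)$ and $u(0)=u_0$.*

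We use the occupation measures
$$\mu(d\xi)=\mathbb E\int_0^T\!\!\int_{\mathbb T}\nu_{t,x}(d\xi)\,dx\,dt,\qquad \mu_*(d\xi)=\mathbb E\int_0^T\!\!\int_{\mathbb T}\mathbf 1_{g(x,\xi)\ne0}\,\nu_{t,x}(d\xi)\,dx\,dt.$$
By (a) and (b),
$$\mathcal T(R):=R^{-1}\mathbb E\,m(|\xi|\le2R)+\int_{|\xi|\ge R/2}|\xi|\,d\mu\longrightarrow0\qquad(R\to\infty).$$
Let $\theta_R$ be smooth, even and nonincreasing in $|\xi|$, equal to $1$ on $[-R,R]$, supported in $[-2R,2R]$, with $|\theta_R'|\le2/R$.

We record a tail estimate. Fix a smooth $\varpi$ with $\mathbf 1_{1\le|\xi|\le2}\le\varpi\le\mathbf 1_{1/2\le|\xi|\le3}$. For $k\ge1$ define $\eta_k$ by $\eta_k(0)=\eta_k'(0)=0$ and $\eta_k''=k^{-1}\varpi(\cdot/k)$. Take $\varphi=\eta_k'\theta_R$ in (4) at a stopping time $\tau\le T$ and take expectations. The terms containing $\theta_R'$ are $O(\mathcal T(R))$. Since $|\eta_k'|\ge1$ for $|\xi|\ge2k$, letting $R\to\infty$ gives
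$$
\mathbb E\iint_{|\xi|>2k}|\chi_\tau|+\frac1k\mathbb E\int_{[0,\tau]}\varpi(\xi/k)\,dm\le\mathbb E\langle\chi^{\rm in},\eta_k'\rangle+8L^2\int k\,\varpi(\xi/k)\,d\mu. \tag{5}
$$
The right side tends to $0$ as $k\to\infty$.

## 3. Projection onto bounded densities

In this section functions depend only on $\xi$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb R)$. Fix a bounded open interval $X\ni0$. Let $\mathcal A$ be the set of $F\in C^1(\mathbb R)$ that equal $\mathbf 1_{\xi<0}$ outside $X$.

For $\lambda\in C_b^2(\mathbb R)$ with $\inf\lambda>0$, let $\phi_\lambda$ be the metric projection onto the closed convex set
$$\mathcal C_\lambda=\{\phi\in\mathbf 1_{\xi<0}+L^2(\mathbb R):\ -\phi'\le\lambda\text{ as distributions}\}.$$
It is $1$-Lipschitz. On $\mathbf 1_{\xi<0}+L^2(X)$, the functional
$$\mathcal E_\lambda(F)=\int F(1-F)\,d\xi+\|F-\phi_\lambda(F)\|^2$$
is $C^1$, with gradient $1-2\phi_\lambda(F)$.

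**Lemma 3.** *Let $F\in\mathcal A$, $n=-F'$, $\phi=\phi_\lambda(F)$ and $\tilde n=-\phi'$. Then $w(\xi)=\int_{-\infty}^\xi(F-\phi)$ is nonnegative and compactly supported. Call the components of $O=\{w>0\}$* blocks. *Let $\Pi$ be the orthogonal projection that averages a function over each block and leaves it unchanged off $O$.*

1. *The function $\phi$ is Lipschitz. Off $O$ we have $\phi=F$, and $\tilde n=n\le\lambda$ a.e. On each block $I$,*
$$\tilde n=\lambda,\qquad \int_In=\int_I\lambda,\qquad\int_I(F-\phi)=0.$$
2. *If $n\ge0$, then $0\le\phi\le1$, $\ \tilde n\ge\min(n,\lambda)$ and $|O|\le1/\inf\lambda$.*
3. *The set $O$ shrinks when $\lambda$ increases pointwise.*
4. *Let $F_s\in\mathcal A$ be uniformly bounded, with $F_0=F$. If $F_s$ and $\phi_\lambda(F_s)$ are both differentiable in $L^2$ at $s=0$, then $\dot\phi=\Pi\dot F$.*

*Proof.* Let $\Lambda'=\lambda$ and $U'=F+\Lambda$. Let $U^c$ be the convex envelope of $U$, and define $w=U-U^c$. Outside $X$, the function $U'$ is increasing and tends to $\pm\infty$. So $w$ vanishes outside a bounded set depending only on $X$, $\lambda$ and $\sup|F|$. The envelope is $C^1$ and affine on each component of $\{w>0\}$, and $w'=0$ on $\{w=0\}$.

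Put $\phi=F-w'=(U^c)'-\Lambda\in\mathcal C_\lambda$. Since $w\,d(\phi+\Lambda)=0$, every $\phi_1\in\mathcal C_\lambda$ satisfies
$$(F-\phi,\phi_1-\phi)=-\int w\,d(\phi_1+\Lambda)\le0.$$
Hence $\phi=\phi_\lambda(F)$. This continuous function equals $F$ off $O$ and has slope $-\lambda$ on $O$, which gives 1. Statement 2 follows because $\int n=1$.

Increasing $\lambda$ adds a convex function to $U$. This preserves the property of having a supporting line at a given point, which gives 3.

For 4, the functions $w_s$ have a common compact support and converge uniformly to $w$. So $\phi_\lambda(F_s)-\phi$ is constant on any given compact subinterval of a block when $s$ is small. Thus $\dot\phi$ is constant on blocks. If $\xi\notin O$, then $s\mapsto w_s(\xi)$ has a minimum at $0$, so $\int_{-\infty}^\xi(\dot F-\dot\phi)=0$. Therefore $\dot F-\dot\phi$ has mean zero on each block and vanishes a.e. off $O$. ∎

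The functional $\mathcal E_\lambda$ is not $C^2$. To obtain an Itô formula we randomize $\lambda$ slightly. Let $(e_i)\subset C_c^\infty(X)$ be an orthonormal basis of $L^2(X)$. On an auxiliary probability space, let $Z_i$ be independent variables with a smooth density supported in $[-1,1]$. Put
$$z=\sum_ic_iZ_ie_i,\qquad c_i>0,$$
where $\sum c_i\|e_i\|_{C^3}$ can be made as small as we wish. Let $\lambda=\lambda^0+z'$, with $\lambda^0$ fixed and $|z'|\le\frac12\inf\lambda^0$. Write $\operatorname{Av}$ for the auxiliary expectation.

**Lemma 4.** *Suppose $F_t,F_{t-}\in\mathcal A$ and $dF=dV+h\cdot dW$. Here $V$ is adapted, càdlàg and of finite variation in $L^2(X)$, and $h$ is predictable and bounded in $L^2(X;\ell^2)$. Then*
$$d\operatorname{Av}\mathcal E_\lambda(F)=(1-2\hat\phi,dV)+(1-2\hat\phi,h)\cdot dW-\operatorname{Av}\|\Pi h\|^2dt,$$
*where $\hat\phi_t=\int_0^1\operatorname{Av}\phi_\lambda\big((1-s)F_{t-}+sF_t\big)\,ds$.*

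*Proof.* We have $\phi_\lambda(F)=\phi_{\lambda^0}(F+z)-z$. Translating $F$ along $e_i$ therefore amounts to translating the smooth density of $Z_i$. So the $1$-Lipschitz map $\bar\phi=\operatorname{Av}\phi_\lambda$ has continuous partial derivatives in all directions $e_i$. By density, these define operators $D\bar\phi(F)$ of norm at most $1$ such that $(F,h)\mapsto D\bar\phi(F)h$ is continuous.

Fix $F\in\mathcal A$. Lipschitz curves in a Hilbert space are differentiable almost everywhere, and $Z_i$ has a density. Hence $s\mapsto\phi_\lambda(F+se_i)$ is differentiable at $0$ for almost every $z$. Lemma 3(4) gives $D\bar\phi(F)=\operatorname{Av}\Pi$.

Apply the finite-dimensional Itô formula to $\operatorname{Av}\mathcal E_\lambda$ and the projection of $F$ onto $\mathbf 1_{\xi<0}+\operatorname{span}(e_1,\dots,e_k)$. Write each jump as the integral of the gradient along the jump segment. Then let $k\to\infty$, using dominated convergence. ∎

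## 4. The main estimate

Fix a generalized solution $(f,m)$.

### 4.1 The regularized equation

We choose parameters in the following order:

* a number $R\ge2$ and an integer $J\ge1$;
* a smooth weight $\ell:\mathbb R\to(0,\infty)$ that is constant outside a compact set;
* small numbers $\varepsilon,\delta>0$, and finally a small $r>0$.

Constants $C$ depend only on $L,N,T$. Constants $C_R$ may also depend on $R$ and the coefficients. Constants $C_*$ may depend in addition on $J$ and $\ell$.

Let $X=(-3R,3R)$, $\theta=\theta_R$ and $\bar\delta=\delta/\inf\ell$. Take $z$ as above with $\|z\|_{C^3}\le\varepsilon^2$, and set
$$\lambda=\lambda_j=2^j\ell/\delta+z',\qquad j=1,\dots,J.$$
From now on $\operatorname{Av}$ also includes the uniform average over $j$. For small $\delta$ and $r$ we have $\bar\delta+2r\le1/2$ and
$$
2^{j-1}\ell(\xi)/\delta\le\lambda_j(\xi')\le2^{j+1}\ell(\xi)/\delta\qquad\text{whenever }|\xi-\xi'|\le\bar\delta. \tag{6}
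$$

Let $\rho(x)$ and $\psi(\xi)$ be standard even mollifiers of radii $\varepsilon$ and $r$. Write $[\,\cdot\,]$ for convolution with $\rho\psi$, and define
$$F=[\mathbf 1_{\xi<0}+\theta\chi].$$
For each $(\omega,t,x)$, this is a nonincreasing element of $\mathcal A$. Its density is
$$n=-\partial_\xi F=n_0+n_1,\qquad n_0=[\theta\nu],\qquad n_1=[\,|\theta'\chi|\,]\le\tfrac2R\mathbf 1_{|\xi|\ge R-r}.$$
We use the objects $\phi,\tilde n,w,O,\Pi$ of Lemma 3 for this $F$. By that lemma and (6),
$$
|O|\le\bar\delta,\qquad O\subset X,\qquad \Pi n\le2^{J+1}\ell/\delta. \tag{7}
$$
The map $x\mapsto\phi$ is Lipschitz into $L^2$. So Lemma 3(4) gives, for a.e. $x$,
$$\nabla\phi=\Pi v,\qquad\text{where } v:=\nabla F.$$

Put
$$D=\nabla\rho*_x(\theta\chi),\qquad h=[\theta g\nu],\qquad a=[\theta|g|^2\nu],\qquad M(dt)=[\theta m].$$
Then $v=\psi*D$ and $|D|,|v|\le C/\varepsilon$. By (4), for each $x$,
$$dF=\big(\operatorname{div}\psi*(AD)-\psi*(b\cdot D)\big)dt+h\cdot dW+\partial_\xi\big(M(dt)-\tfrac12a\,dt\big)-\big[\theta'(m-\tfrac12|g|^2\nu\,dt)\big].$$

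Apply Lemma 4 up to a stopping time $\tau\le T$, take expectations, and integrate in $x$. Three observations simplify the result.

* Since $|1-2\hat\phi|\le1$, the term containing $\theta'$ contributes at most $C\mathcal T(R)$.
* The measure $M$ contributes $2\int\partial_\xi\hat\phi\,M(dt)\,d\xi$. We have $\partial_\xi\hat\phi\le0$ at all times, and $\partial_\xi\hat\phi=-\operatorname{Av}\tilde n$ at all but countably many times.
* We have $0\le\mathcal E_\lambda(F)-\int F(1-F)\le|O|\le\bar\delta$.

Therefore, whenever $M(dt)\ge M_0\,dt$ for a measurable function $M_0\ge0$,
$$
\begin{aligned}
\mathbb EQ(F_\tau)\le{}&\mathbb EQ(F^{\rm in})+\bar\delta+C\mathcal T(R)\\
&+\mathbb E\operatorname{Av}\int_0^\tau\!\!\int_{\mathbb T}\Big(\mathcal N+\mathcal P+\mathcal B-2\int\tilde nM_0\,d\xi\Big)dx\,dt,
\end{aligned} \tag{8}
$$
where
$$\mathcal N=(\tilde n,a)-\|\Pi h\|^2,\qquad\mathcal P=2\big(\Pi v,\psi*(AD)\big),\qquad\mathcal B=-\big(1-2\phi,\psi*(b\cdot D)\big).$$

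### 4.2 The noise term

**Lemma 5.**
$$\mathbb E\operatorname{Av}\int_0^T\!\!\int_{\mathbb T}\mathcal N^+\le C_R2^J\frac{\varepsilon^{2\kappa}}\delta\int\psi*\ell\,d\mu_*+\frac{C_R}J+C\mathcal T(R)+C_*\Big(\varepsilon^\kappa+\sqrt{\delta+r}+\frac r\delta\Big).$$

*Proof.* Write
$$\mathcal N=(\tilde n-\Pi n,a)+(\Pi n_1,a)+\int\big(\Pi n_0\,\Pi a-|\Pi h|^2\big)d\xi=:\mathcal N_1+\mathcal N_2+\mathcal N_3.$$

*The term $\mathcal N_1$.* It equals $\sum_I\int_I(\lambda-\Pi\lambda)a$, where the sum runs over blocks. Since $|\lambda'|+|\lambda''|\le C_*/\delta$, we have $|\lambda-\Pi\lambda|\le C_*$.

On a block $I$ we have $w''=\lambda-n$ and $0\le w\le|I|$, and both $w$ and $w'$ vanish at the endpoints. Hence
$$\Big|\int_I(\lambda-\Pi\lambda)n\Big|=\Big|\int_I(\lambda-\Pi\lambda)^2-\int_I\lambda''w\Big|\le C_*|I|.$$
Pick $\xi_I\in I$. By (2), on $I$,
$$\big|a-|g(x,\xi_I)|^2n\big|\le C_*\big(\varepsilon^\kappa+\sqrt{\delta+r}\big)n_0+C_Rn_1.$$
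Summing over blocks, and using $\int n_0\le1$, $n_1\le1$ and $|O|\le\bar\delta$, gives $|\mathcal N_1|\le C_*(\varepsilon^\kappa+\sqrt{\delta+r})$.

*The term $\mathcal N_2$.* We have $\Pi n_1\le\frac2R\mathbf 1_{|\xi|\ge R-1/2}$. By the linear growth of $g$, this term contributes at most $C\mathcal T(R)$.

*The term $\mathcal N_3$.* Put $n_*=[\theta\mathbf 1_{g\ne0}\nu]$ and
$$\pi_\xi(dy,d\zeta)=\big(\Pi\psi(\cdot-\zeta)\big)(\xi)\,\rho(x-y)\theta(\zeta)\,\nu_{t,y}(d\zeta)\,dy.$$
The integrals of $1,\ g,\ |g|^2,\ \mathbf 1_{g\neq0}$ against this nonnegative measure are $\Pi n_0,\ \Pi h,\ \Pi a,\ \Pi n_*$. Thus
$$\mathcal N_3=\frac12\int\!\!\iint|g(y,\zeta)-g(y',\zeta')|^2\,\pi_\xi(dy,d\zeta)\,\pi_\xi(dy',d\zeta')\,d\xi.$$
By (2), the integrand is at most
$$C_R\,\varepsilon^{2\kappa}\big(\mathbf 1_{g(y,\zeta)\ne0}+\mathbf 1_{g(y',\zeta')\ne0}\big)+C_R|\zeta-\zeta'|.$$
Since $\psi$ is supported in $[-r,r]$, it follows that
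$$\mathcal N_3\le C_R\big(\varepsilon^{2\kappa}(\Pi n,n_*)+r(\Pi n,n)+Y_j\big),$$
where
$$Y_j=\sum_I\frac1{|I|}\iint_{I\times I}|\xi-\xi'|\,n(\xi)n(\xi')\,d\xi\,d\xi'.$$
The first two terms are bounded using (7). It remains to show that $\sum_jY_j\le8$.

Fix $z,\xi,\xi'$. By Lemma 3(3), the indices $j$ for which $\xi$ and $\xi'$ lie in a common block $I_j$ form a possibly empty initial segment $\{1,\dots,j_0\}$, and $I_j\supset I_{j_0}$. Consequently
$$\int_{I_j}\lambda_j=\int_{I_j}n\ge\int_{I_{j_0}}n=\int_{I_{j_0}}\lambda_{j_0}.$$
By (6), $|\xi-\xi'|\le|I_{j_0}|\le4\cdot2^{j-j_0}|I_j|$. So $\sum_{j\le j_0}|\xi-\xi'|/|I_j|\le8$. Integrating against $n(\xi)n(\xi')$ finishes the proof. ∎

### 4.3 The occupation measure

**Lemma 6.** *The measure $\mu_*$ is absolutely continuous.*

*Proof.* Let $K\subset(-R,R)$ be a compact Lebesgue-null set. Choose $k_i\in C_c^\infty((-R,R);[0,1])$ with $k_i\to\mathbf 1_K$ pointwise, and put $\Phi_i=\theta\int_0^\xi k_i$. Then $\Phi_i\to0$ uniformly and $\Phi_i'\to\mathbf 1_K$ boundedly. Test (c) with $\varphi(t,x)\Phi_i(\xi)$. In the limit only the last term survives, so on $t>0$
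$$\mathbf 1_K\,m=\tfrac12\mathbf 1_K|g|^2\nu\,dx\,dt.$$

We may therefore use (8) with $M_0=\frac12a_K$, where $a_K=[\mathbf 1_K|g|^2\nu]$. Take $\ell\equiv1$, $J=1$ and $\tau=T$. Lemma 5 and the crude bound $|\mathcal P|+|\mathcal B|\le C_R\varepsilon^{-2}$ give
$$\mathbb E\operatorname{Av}\iiint\tilde n\,a_K\le C'\Big(\varepsilon^{-2}+\frac{\varepsilon^{2\kappa}+r}\delta\Big),$$
with $C'$ independent of $\varepsilon,\delta,r$.

Where $n\ge1/\delta$, we have $\tilde n\ge1/\delta$. Elsewhere $a_K\le C_R\delta^{-1}\mathbf 1_{K_r}$, where $K_r$ is the $r$-neighbourhood of $K$. Hence
$$\mathbb E\int_0^T\!\!\int_{\mathbb T}\int_K|g|^2d\nu\,dx\,dt=\mathbb E\iiint a_K\le C'\big(\delta\varepsilon^{-2}+\varepsilon^{2\kappa}+r\big)+C_R\frac{|K_r|}\delta.$$
Let $r\to0$, then $\delta\to0$, then $\varepsilon\to0$. The left side must vanish, so $\mu_*(K)=0$. ∎

### 4.4 Diffusion and flux

From now on we link $\delta$ to $\varepsilon$.

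* Under (H1), take $\delta=\varepsilon^2$.
* Under (H2), take $\ell\equiv1$ and $\delta=\varepsilon^\alpha$, where $\max\{\frac2{1+2\gamma},\frac1{1+\beta}\}<\alpha<2\kappa$. If $\sigma$ is constant, omit the first entry of the maximum.

Let $S=\psi*(\sigma D)$. Multiplying (d) by $\theta$ and mollifying gives
$$M(dt)\ge(2e\cdot S-|e|^2n)\,dt\qquad\text{for all }e\in\mathbb Q^N.$$
So $S=0$ a.e. on $\{n=0\}$, and we may take $M_0=|S|^2/n$ in (8), with $0/0=0$.

Off $O$ we have $\tilde nM_0=|S|^2$. On a block, the Cauchy–Schwarz inequality and $\int_In=\int_I\lambda$ give
$$\int_I\tilde nM_0\ge\frac{\inf_I\lambda}{\Pi\lambda}\int_I|\Pi S|^2\ge\big(1-\bar\delta^2\|\lambda'\|_\infty\big)\int_I|\Pi S|^2.$$
The total loss is at most $C_R\bar\delta^3\|\lambda'\|_\infty\varepsilon^{-2}$. This is at most $C_*\delta$ in both cases; under (H2) we use $\|\lambda'\|_\infty\le\varepsilon^2$. Thus
$$\int\tilde nM_0\,d\xi\ge\|\Pi S\|^2-C_*\delta.$$

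As $r\to0$, the differences
$$\psi*(AD)-Av,\qquad S-\sigma v,\qquad\psi*(b\cdot D)-b\cdot v$$
tend to $0$ in $L^2(d\xi)$ for each $(\omega,t,x)$, and they remain bounded there. Since $\Pi$ is a contraction,
$$
\mathcal P-2\int\tilde nM_0\,d\xi\le2\mathcal K+C_*\delta+o_r(1),\qquad\mathcal K:=\int\big(\Pi v\cdot\Pi(Av)-|\Pi(\sigma v)|^2\big)d\xi. \tag{9}
$$
Here $o_r(1)$ tends to $0$ in $L^1(\Omega\times(0,T)\times\mathbb T)$ as $r\to0$, uniformly in $(j,z)$.

For the flux, write $1-2\phi=(1-2F)+2(F-\phi)$ and use $\int_{\mathbb T}(1-2F)\nabla F\,dx=0$. This gives
$$
\int_{\mathbb T}\mathcal B\,dx=-2\int_{\mathbb T}\int_O(F-\phi)\,b\cdot v\,d\xi\,dx+o_r(1). \tag{10}
$$

**The integrand of $\mathcal K$ vanishes off $O$**, since there it equals $v\cdot Av-|\sigma v|^2$. On a block, write $\sigma=\sigma_0+\sigma_1$ with $\sigma_0$ constant and symmetric. The integrand then equals
$$
\Pi v\cdot\Pi\big((\sigma_1\sigma_0-\sigma_0\sigma_1)v\big)+\Pi v\cdot\Pi(\sigma_1^2v)-|\Pi(\sigma_1v)|^2. \tag{11}
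$$

**Case (H1).** By Cauchy–Schwarz, the integral on the right of (10) is at most
$$C\varepsilon^{-1}\bar\delta^{1/2}\sup\{\|b\|_{L^2(E)}:E\subset X,\ |E|\le\bar\delta\}$$
in absolute value. This tends to $0$ with $\varepsilon$, because $\varepsilon^{-1}\bar\delta^{1/2}$ is constant.

For $\xi\in X$, let $\operatorname{osc}_\delta(\xi)$ be the supremum of $|I|^{-1}\int_I|\sigma-\sigma_I|$ over open intervals $I\subset X$ that contain $\xi$ and have length at most $\bar\delta$. Here $\sigma_I$ is the mean of $\sigma$ on $I$. We have $\operatorname{osc}_\delta\le C_R$, and $\operatorname{osc}_\delta\to0$ a.e. by Lebesgue's differentiation theorem.

Use (11) with $\sigma_0=\sigma_I$. Since $|I|=\int_In/\Pi\lambda$, the bound (6) and $\delta=\varepsilon^2$ give
$$|\mathcal K|\le C_R\varepsilon^{-2}\sum_I\int_I|\sigma-\sigma_I|\le C_R\int_X\frac{\operatorname{osc}_\delta}{\ell}\,n\,d\xi.$$
Moreover $\mathbb E\iint n\,dx\,dt\le\psi*\mu+T$. Let $\mu=\mu^{\rm ac}+\mu^{\rm s}$ be the Lebesgue decomposition. As $r\to0$, we have $\psi*\mu^{\rm ac}\to\mu^{\rm ac}$ in $L^1$. So the contributions of $\mu^{\rm ac}$ and of the constant $T$ vanish as $r\to0$ and then $\varepsilon\to0$. On the singular part we use $\operatorname{osc}_\delta\le C_R$. We obtain
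$$
\limsup_{\varepsilon\to0}\limsup_{r\to0}\ \mathbb E\operatorname{Av}\int_0^T\!\!\int_{\mathbb T}|\mathcal K|\le C_R\int\ell^{-1}d\mu^{\rm s}. \tag{12}
$$

**Case (H2).** Since $\int_{\mathbb T}(F-\phi)\nabla(F-\phi)\,dx=0$, we may replace $v$ by $\nabla\phi=\Pi v$ in (10). Since $F-\phi$ has mean zero on blocks, we may then replace $b$ by $b-\Pi b$. So the integral on the right of (10) is at most $C_R\delta^{1+\beta}/\varepsilon$ in absolute value.

If $\sigma$ is constant, then $\mathcal K=0$. Otherwise, decrease $\gamma$ slightly if necessary so that $\gamma\ne1/2$. We use the sewing lemma in the following form [BZ, Theorems 2.1 and 2.2]:

> Let $\vartheta>0$, $\vartheta\neq1$. Suppose $\Theta_{s,t}$ is continuous for $s\le t$ in a compact interval, and $|\Theta_{s,t}-\Theta_{s,u}-\Theta_{u,t}|\le C|t-s|^\vartheta$ for $s\le u\le t$. Then there is a function $\Xi$ with $|\Xi(t)-\Xi(s)-\Theta_{s,t}|\le C'|t-s|^\vartheta$.

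Apply it entrywise on $\bar X$ to $\Theta_{s,t}=\sigma(t)\sigma(s)-\sigma(s)\sigma(t)$. The defect $\Theta_{s,t}-\Theta_{s,u}-\Theta_{u,t}$ is the commutator of $\sigma(t)-\sigma(u)$ and $\sigma(s)-\sigma(u)$, so we can take $\vartheta=2\gamma$. We obtain a bounded $\Xi$, which we may take antisymmetric.

In (11) choose $\sigma_0=\sigma(\zeta)$, where $\zeta$ is the left endpoint of the block. Then
$$\sigma_1\sigma_0-\sigma_0\sigma_1=\Xi(\xi)-\Xi(\zeta)+O(\delta^{2\gamma}).$$
Antisymmetry gives $\Pi v\cdot\Xi(\zeta)\Pi v=0$ on the block, and $v\cdot\Xi v=0$ off $O$. Therefore
$$\mathcal K=\int\nabla\phi\cdot\Xi\nabla F\,d\xi+O(\delta^{1+2\gamma}\varepsilon^{-2}).$$
The first term has $x$-integral $-\iint\phi\,\Xi:\nabla^2F=0$. Hence
$$
\Big|\int_{\mathbb T}\mathcal K\,dx\Big|\le C_R\,\delta^{1+2\gamma}\varepsilon^{-2}. \tag{13}
$$

### 4.5 Proof of Theorem 2

Insert Lemma 5 and (9)–(13) into (8). We get
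$$\mathbb EQ(F_\tau)\le\mathbb EQ(F^{\rm in})+\mathrm{Err},$$
with $\mathrm{Err}$ independent of $\tau$. Let $r\to0$ and then $\varepsilon\to0$.

Under (H2), the choice of $\alpha$ makes every power of $\varepsilon$ in the error positive. So the upper limit of $\mathrm{Err}$ is at most $C\mathcal T(R)+C_R/J$.

Under (H1), the upper limit is at most
$$C\mathcal T(R)+\frac{C_R}J+C_R\Big(2^J\int\ell\,d\mu_*+\int\ell^{-1}d\mu^{\rm s}\Big).$$
The two integrals can be made small simultaneously. Given $\iota\in(0,1)$, choose a compact null set $K$ with $\mu^{\rm s}(K^c)\le\iota^2$. By Lemma 6 there is a bounded open set $G\supset K$ with $\mu_*(G)\le\iota^2$. Take a smooth $\ell$ with values in $[\iota,1/\iota]$, equal to $1/\iota$ on $K$ and to $\iota$ off $G$. Each integral is then at most $(T+1)\iota$.

In both cases, choosing the parameters in the stated order makes $\mathrm{Err}$ arbitrarily small. Also, $F^{\rm in}-f^{\rm in}\to0$ in $L^1(\Omega\times\mathbb T\times\mathbb R)$ as $(R,\varepsilon,r)\to(\infty,0,0)$. So there is a sequence of regularizations $F^i$, with $(R_i,\varepsilon_i,r_i)\to(\infty,0,0)$, such that
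$$
\mathbb EQ(F^i_\tau)\le\mathbb EQ(f^{\rm in})+4^{-i}\qquad\text{for all stopping times }\tau\le T. \tag{14}
$$
For all $t$ we have $F^i_t\to f_t$ and $F^i_{t-}\to f_{t-}$ in $L^1_{\rm loc}$. Fatou's lemma gives the first assertion.

Now let $f^{\rm in}=\mathbf 1_{u_0>\xi}$, so that $Q(f^{\rm in})=0$. The process $Q(F^i_t)$ is càdlàg. Applying (14) at its first passage time above $2^{-i}$ gives
$$\mathbb P\big(\sup_tQ(F^i_t)>2^{-i}\big)\le2^{-i}.$$
By the Borel–Cantelli and Fatou lemmas, almost surely $Q(f_t)=Q(f_{t-})=0$ for all $t$.

Apply the same stopping argument, using (5), to the càdlàg processes $\iint_{2k<|\xi|<k'}|\chi_t|$, and let $k'\to\infty$. This shows that
$$\sup_t\iint_{|\xi|>2k}|\chi_t|\to0\qquad(k\to\infty)$$
in probability, and hence almost surely by monotonicity.

Thus $f_t=\mathbf 1_{u(t)>\xi}$ and $f_{t-}=\mathbf 1_{u(t-)>\xi}$ with $u(t),u(t-)\in L^1$. Weak-$*$ convergence of $[0,1]$-valued functions to an indicator is strong in $L^1_{\rm loc}$. Together with the uniform tail bound, this makes $u$ càdlàg in $L^1$.

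Finally, by (4), for $\varphi\in C^\infty(\mathbb T)$,
$$\sup_t|\langle f_t-f_{t-},\varphi\theta_R\rangle|\le2\|\varphi\|_\infty R^{-1}m(|\xi|\le2R).$$
By (b), the right side tends to $0$ almost surely along a subsequence $R\to\infty$. So $u(t)=u(t-)$ for all $t$, including $t=0$. ∎

## 5. Proof of Theorem 1

**Continuity, uniqueness and comparison.** Continuity is part of Theorem 2. If $u_1,u_2$ are kinetic solutions, then $f=\frac12(\mathbf 1_{u_1>\xi}+\mathbf 1_{u_2>\xi})$ is a generalized solution, and
$$Q(f_t)=\tfrac14\|u_1(t)-u_2(t)\|_{L^1}.$$
Theorem 2 gives the $L^1$-contraction, and hence uniqueness. Taking $\varphi=\theta_R$ in (4) and letting $R\to\infty$ shows that $\mathbb E\int u_i(t)\,dx$ is constant in time. The comparison inequality follows from $2s^+=|s|+s$.

**Existence.** Let $b^i$ and $\sigma^i$ be mollifications at scale $1/i$ of $b\mathbf 1_{|\xi|\le i}$ and $\sigma\mathbf 1_{|\xi|\le i}$, and put $A^i=(\sigma^i)^2$. Let $g^i$ be a mollification at scale $1/i$ of $g(x,(\xi\wedge i)\vee(-i))$. Let $u_0^i=(u_0\wedge i)\vee(-i)$.

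Then $(b^i,\sigma^i,A^i)\to(b,\sigma,A)$ in $L^1_{\rm loc}$, $\ g^i\to g$ locally uniformly, and $|g^i|\le2L(1+|\xi|)$. The approximate coefficients are smooth, bounded and Lipschitz. So [DHV, Theorem 2.7] provides kinetic solutions $u^i$ with all moments and with finite measures $m^i$.

For smooth convex $\eta$ with bounded $\eta''$, take $\varphi=\eta'\theta_R$ in (4) and let $R\to\infty$. This gives
$$
\int\eta(u^i(t))+\int_{[0,t]}\eta''dm^i=\int\eta(u_0^i)+\frac12\int_0^t\!\!\int\eta''(u^i)|g^i|^2+\int_0^t\!\!\int\eta'(u^i)g^i\,dx\cdot dW. \tag{15}
$$
For $\eta=(1+\xi^2)^{1/2}$ we have $\eta''|g^i|^2\le C$ and $|\eta'g^i|\le C\eta$. Taking expectations bounds $\sup_t\mathbb E\|u^i(t)\|_{L^1}$ and $\mathbb E\int\eta''dm^i$ uniformly in $i$.

Next multiply (15) by the $\mathcal F_0$-measurable variable $\Gamma=(1+\|u_0\|_{L^1})^{-1}$. The Itô isometry and Gronwall's lemma show that $\Gamma\int\eta''dm^i$ is bounded in $L^2(\Omega)$.

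By weak compactness, along a subsequence:

* $f^i=\mathbf 1_{u^i>\xi}$ converges weak-$*$ to a function $f$ satisfying (a);
* there is an adapted nonnegative random measure $m$ such that $\Gamma m^i(\varphi)\rightharpoonup\Gamma m(\varphi)$ in $L^2(\Omega)$ for all $\varphi\in C_c([0,T)\times\mathbb T\times\mathbb R)$.

For continuous compactly supported $\varphi$, it follows that $\langle\nu^i,\varphi\rangle\rightharpoonup\langle\nu,\varphi\rangle$ in $L^2(\Omega\times(0,T))$. The Itô integral is a bounded linear map and hence weakly continuous. So the linear conditions (c) and (d) pass to the limit.

The bound on $\mathbb E\int\eta''dm^i$ passes to the limit by lower semicontinuity. So does the bound (5) on $m^i$, because $\varpi$ has compact support. Thus $\mathbb E\,m(|\xi|\le R)<\infty$ for all $R$, and $\mathbb E\,m(k\le|\xi|\le2k)=o(k)$. Summing over dyadic $k$ gives (b).

Hence $(f,m)$ is a generalized solution with datum $\mathbf 1_{u_0>\xi}$. By Theorem 2, $f=\mathbf 1_{u>\xi}$ for a kinetic solution $u$. Since the limit is an indicator, $u^i\to u$ in measure.

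**Moments.** Use (15) with approximations of $|\xi|^p$ of quadratic growth, followed by the Burkholder–Davis–Gundy and Gronwall inequalities, exactly as in [DHV, Proposition 5.1]. This gives (3) for $(u^i,m^i)$. The constant depends only on $p,L,T$, since $b^i$ and $A^i$ do not appear in (15). Lower semicontinuity gives (3) for $(u,m)$. Interpolation with the continuity in $L^1$ gives continuity in $L^{p'}$ for $p'<p$. ∎
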